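\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\bbA{\mathbb A}
\newcommand\bbB{\mathbb B}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbG{\mathbb G}
\newcommand\bbH{\mathbb H}
\newcommand\bbK{\mathbb K}
\newcommand\cK{\mathcal K}
\newcommand\cE{\mathcal E}
\newcommand\cY{\mathcal Y}
\newcommand\cM{\mathcal M}
\newcommand\sfc{\mathsf c}
\newcommand\sfd{\mathsf d}
\newcommand\w{\vartheta}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\GC{\Gamma_{\rm C}}
\newcommand\GD{\Gamma_{\rm D}}
\newcommand\GN{\Gamma_{\rm N}}
\newcommand\SC{\Sigma_{\rm C}}
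\newcommand\oGC{\overline\Gamma_{\rm C}}
\newcommand\oSC{\overline\Sigma_{\rm C}}
\newcommand\hO{\widehat\Omega}
\newcommand\Tk{T_{\rm kin}}
\newcommand\J[1]{[\![#1]\!]}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\weaksto{\stackrel{*}{\rightharpoonup}}
\newcommand\head[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Mixed-mode delamination: a short existence proof]
{Mixed-mode delamination of thermo-visco-elastic bodies:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two heat-conducting Kelvin--Voigt bodies are glued by an adhesive whose
debonding is rate independent, unidirectional and sensitive to the mode
mixity. We give a short, self-contained proof of the theorem of Rossi and
Roub\'\i\v cek on the existence of energetic solutions to this problem. A time
delay splits the system into two textbook evolution equations and an explicit
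formula for the delamination parameter. The a priori estimates are then
obtained one after the other, and the energy balance reduces to a lemma on
functions of one real variable. The proof works under weaker conditions on the
loading, the heat capacity and the dissipated energy, and it identifies the
energy that is lost if the initial state is not semistable.

\smallskip
\noindent{\bf AMS Subject Classification}: 35K85; 74A15; 74M15.

\noindent{\bf Key words}: Adhesive contact; rate-independent processes;
heat equation; time delay; energetic solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A glued joint usually resists shearing (Mode II) much better than opening
(Mode I). Engineering models of delamination therefore let the energy needed to
break the adhesive depend on the displacement jump across the joint, cf.\
\cite{HS}. Part of this energy turns into heat, and the heat acts back on the
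bodies through thermal expansion. If debonding is described by Fr\'emond's
delamination parameter \cite{Fre} and is rate independent, one arrives at a
momentum inclusion, a heat equation with $L^1$- and measure-valued sources, and
a flow rule with a state-dependent threshold.

Rate-independent adhesive contact was analysed in \cite{KMR} in the isothermal
case. Thermal effects were added in \cite{RR11}, following \cite{Rou10}; see
also the monograph \cite{MR}. For the mode-sensitive model, with a hyperstress
in the bulk, the existence of energetic solutions is due to Rossi and
Roub\'\i\v cek \cite[Theorem~4.2]{RR13}. Later papers treat different models:
\cite{KPR} concerns isothermal simple materials and obtains an energy
inequality, while \cite{Rou19} devises a decoupled time discretization for a
model with normal compliance and a gradient of the delamination parameter. For
rate-dependent adhesion we refer to \cite{SHS}.

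The proof in \cite{RR13} starts from a coupled time-discrete system, which is
regularized by higher-order terms of power growth and solved by pseudomonotone
operator theory. Its mechanical and thermal estimates have to be closed
simultaneously, by interpolation. In the limit, semistability is obtained from
a recovery sequence, one energy inequality from lower semicontinuity, and the
opposite one from Riemann--Stieltjes sums. For several of these steps the reader
is referred to \cite{RR11,Rou10}. The proof given here needs none of them. It
rests on three observations.

\smallskip
(1) Because of the hyperstress, the strain rate lies in $L^6(\Omega)$. Hence the
temperature $\theta$ acts on the mechanics only through its $L^{6/5}$-norm,
which is controlled by the power $5/6$ of the thermal energy. If thermal
expansion is cut off where this norm exceeds a level $M$, the estimates
decouple. Energy conservation then bounds the norm by $CM^{5/6}$, so for large
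$M$ the cut-off is never active.

(2) With the cut-off in place, the coupling terms in the momentum equation can
be delayed in time. The approximate problem is then solved one equation at a
time. These terms are moreover compact, so the velocities converge strongly
simply because the solution of a standard visco-elastic problem depends
continuously on its load.

(3) The flow rule is approximated by an ordinary differential equation with an
explicit solution. Semistability and the energy balance are read off from this
formula at each point of the interface.
\smallskip

The individual devices have a history. Retarding the argument is Tonelli's
method for ordinary differential equations, cf.\ \cite[Chap.~2]{CL}.
Truncations of the thermal coupling are common, see e.g.\ \cite{HR}, and
rate-dependent debonding laws are standard \cite{SHS}. The pointwise form of
semistability was noted in \cite{KPR}. The gradient estimate for the enthalpy is
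that of Boccardo and Gallou\"et \cite{BG}, with the test function of \cite{FM}.
As in \cite{Rou10,RR11,RR13}, we use the enthalpy as an unknown, obtain
positivity by comparison with an ordinary differential equation, and deduce
strong convergence from an energy identity. Our contribution is the
combination (1)--(3).

Statements quoted from \cite{RR13} refer to its arXiv version of 2011. Two of
the assertions printed there need a qualification: the energy balance requires a
semistable initial state, and the square integrability of the acceleration
requires that of the bulk force. We prove sharp forms of both, and show in
Remark~\ref{rem-sharp} that the qualifications cannot be dropped.

Section~\ref{sec-model} recalls the model and Section~\ref{sec-weak} the notion
of solution. The theorem is stated in Section~\ref{sec-main}. The approximate
solutions are constructed and estimated in Section~\ref{sec-approx}, and the
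limit is taken in Section~\ref{sec-proof}.

\section{The model}\label{sec-model}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, divided by an interface
$\GC$ into two Lipschitz domains $\Omega_+$ and $\Omega_-$. Its boundary
consists of a Dirichlet part $\GD$ and a Neumann part $\GN$. For a fixed $T>0$
we put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$ and
$\SC=(0,T)\times\GC$. If $v^\pm$ are the traces on $\GC$ of a function $v$ on
$\Omega{\setminus}\GC$, we write $\J v=v^+-v^-$ and $\{v\}=\frac12(v^++v^-)$.
Spatial derivatives are always taken in $\Omega{\setminus}\GC$.

The unknowns are the displacement $u$, the temperature $\theta$, and the
delamination parameter $z$, which is defined on $\SC$ and takes values in
$[0,1]$. With the strain $e(u)=\frac12(\nabla u+\nabla u^\top)$, the equations in
the bulk are
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot u-\operatorname{div}\big(\bbD e(\dot u)+\bbC e(u)-\bbB\theta
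-\operatorname{div}(\bbH\nabla e(u)+\bbG\nabla e(\dot u))\big)=F,\\
&c_{\rm v}(\theta)\dot\theta-\operatorname{div}\big(\bbK(e(u),\theta)\nabla\theta\big)
=\xi(\dot u)-\theta\,\bbB{:}e(\dot u),
\end{align}
where $\xi(v):=\bbD e(v){:}e(v)+\bbG\nabla e(v)\,\vdots\,\nabla e(v)$. On $\SC$
the flow rule reads
\begin{equation}\label{flow}
\partial I_{(-\infty,0]}(\dot z)+\partial I_{[0,1]}(z)+\alpha_0(\J u)-a_1(\J u)\ni0,
\qquad \alpha_0(v):=\tfrac12\bbA v{\cdot}v-a_0(v).
\end{equation}
\end{subequations}
Here $\varrho\ge0$ is the mass density and $\bbB\in\R^{3\times3}$ describes
thermal expansion. The constant tensors $\bbA,\bbC,\bbD,\bbG,\bbH$ are symmetric
(i.e.\ self-adjoint) and positive definite.

The jump $\J u$ is confined to a closed convex cone $K(x)\subset\R^3$,
$x\in\GC$; a half-space gives Signorini contact. The adhesive stores the energy
$z\alpha_0(\J u)$. It releases the heat $-a_1(\J u)\dot z$, half into each body,
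and it transmits the heat flux $\eta(x,\J u,z)\J\theta$. Finally, $u=0$ on
$\GD$, a traction $f$ acts on $\GN$, and a heat flux $g$ enters through
$\partial\Omega$. The classical form of the boundary conditions is given in
\cite[Sect.~2]{RR13}. We only need their weak form.

\section{Enthalpy transformation and energetic solutions}\label{sec-weak}

The temperature is replaced by the enthalpy
$\w=h(\theta):=\int_0^\theta c_{\rm v}(s)\dd s$. With $(\cdot)_+$ denoting the
positive part, we set
\[
\Theta(\w):=h^{-1}\big((\w)_+\big),\qquad
\cK(e,\w):=\bbK(e,\Theta(\w))/c_{\rm v}(\Theta(\w)).
\]

\head{Functional setup.}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
\begin{gather*}
V:=\{v\in W^{2,2}(\Omega{\setminus}\GC;\R^3):\ v=0\text{ on }\GD\},\qquad
X^p:=W^{1,p}(\Omega{\setminus}\GC),\\
V_K:=\{v\in V:\ \J v(x)\in K(x)\text{ for a.a.\ }x\in\GC\}.
\end{gather*}
The set $V_K$ is a closed convex cone in $V$. Let $\hO$ be the disjoint union of
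$\overline\Omega_+$ and $\overline\Omega_-$, and let $\cM:=C(\hO)^*$. We shall
often use that
\begin{equation}\label{emb}
V\subset C(\hO;\R^3)\ \text{compactly},\qquad \|e(v)\|_6\le C\|v\|_V,\qquad
X^p\subset C(\hO)\ \text{for }p>3 .
\end{equation}
On $V$ we consider the bilinear forms
\begin{align*}
\sfc(u,v)&:=\int_\Omega\bbC e(u){:}e(v)+\bbH\nabla e(u)\,\vdots\,\nabla e(v)\dd x,\\
\sfd(u,v)&:=\int_\Omega\bbD e(u){:}e(v)+\bbG\nabla e(u)\,\vdots\,\nabla e(v)\dd x .
\end{align*}
The external load $L(t)$, and the load $\Lambda(\theta,p)$ produced by a
temperature $\theta$ and an interface traction $p$, are the elements of $V^*$
given by
\[
\langle L,v\rangle:=\int_\Omega F{\cdot}v\dd x+\int_{\GN}f{\cdot}v\dd S,\qquad
\langle\Lambda(\theta,p),v\rangle:=\int_\Omega\theta\,\bbB{:}e(v)\dd x-\int_{\GC}p{\cdot}\J v\dd S .
\]
By \eqref{emb},
\begin{equation}\label{Lambda}
\|\Lambda(\theta,p)\|_{V^*}\le C\big(\|\theta\|_{6/5}+\|p\|_{L^1(\GC)}\big).
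\end{equation}

\head{Loading and initial data.}
We suppose that
\begin{subequations}\label{data}
\begin{align}
&F\in L^2(0,T;L^1(\Omega;\R^3)),\quad\text{or else}\quad \varrho>0\ \text{ and }\ F\in L^1(0,T;L^2(\Omega;\R^3)),\\
&f\in L^2(0,T;L^1(\GN;\R^3)),\qquad 0\le g\in L^1(\Sigma),\\
&u_0\in V_K,\qquad \dot u_0\in L^2(\Omega;\R^3)\ \text{ if }\varrho>0,\qquad
z_0\in L^\infty(\GC),\quad 0\le z_0\le1,\\
&\theta_0\ge0,\qquad \w_0:=h(\theta_0)\in L^1(\Omega).
\end{align}
\end{subequations}
Terms containing the factor $\varrho$ are omitted when $\varrho=0$.

\head{Weak formulation.}
Let $\Tk(v):=\frac\varrho2\|v\|_2^2$. For $u\in V_K$ and $0\le z\le1$ let
\[
\Phi(u,z):=\tfrac12\sfc(u,u)+\int_{\GC}z\,\alpha_0(\J u)\dd S ,
\]
and let $\Phi:=+\infty$ otherwise. The dissipation is
$\mathcal R(u,y):=\int_{\GC}a_1(\J u)|y|\dd S$ if $y\le0$, and $+\infty$
otherwise. A pair $(u,z)$ of finite energy is \emph{semistable} if
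\[
\Phi(u,z)\le\Phi(u,\tilde z)+\mathcal R(u,\tilde z-z)\qquad\text{for all }\tilde z\in L^\infty(\GC).
\]
Only $0\le\tilde z\le z$ matters here, and then the inequality says that
$\int_{\GC}(z-\tilde z)(\alpha_0-a_1)(\J u)\dd S\le0$. Maximizing over
$\tilde z$, we see that
\begin{equation}\label{Delta}
(u,z)\text{ is semistable}\iff \Delta(u,z):=\int_{\GC}z\,\gamma(\J u)\dd S=0,
\qquad\text{where }\gamma:=(\alpha_0-a_1)_+ .
\end{equation}
If $z$ is bounded and nonincreasing in time, $\dot z$ denotes the measure on
$\oSC$ determined by
\begin{equation}\label{zdot}
\int_{\oSC}\psi\,\dot z(\mathrm dS\,\mathrm dt)=\int_{\GC}z(T)\psi(T)-z(0)\psi(0)\dd S-\int_{\SC}z\dot\psi\dd S\dd t
\qquad\text{for }\psi\in C^1([0,T];C(\oGC)).
\end{equation}
The total energy is
$\cE(t):=\Tk(\dot u(t))+\Phi(u(t),z(t))+\int_{\hO}\w(t)(\mathrm dx)$, and
$\cE_0$ is the same expression formed with the initial data.

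\begin{definition}[Energetic solution, {\cite[Definition~3.2]{RR13}}]\label{def}
Consider a triple $(u,z,\w)$ such that, for all $1\le r<\frac54$ and
$r'=r/(r-1)$,
\begin{subequations}\label{reg}
\begin{align}
&u\in W^{1,2}(0,T;V),\qquad u\in W^{1,\infty}(0,T;L^2(\Omega;\R^3))\ \text{ if }\varrho>0,\\
&z\in L^\infty(\SC)\cap BV([0,T];L^1(\GC)),\quad 0\le z\le 1,\quad z(\cdot,x)\text{ nonincreasing for a.a.\ }x,\label{regz}\\
&\w\in L^r(0,T;X^r)\cap L^\infty(0,T;L^1(\Omega))\cap BV([0,T];(X^{r'})^*),\label{regw}\\
&\w:[0,T]\to\cM\ \text{ is bounded and weakly* measurable}.\label{regM}
\end{align}
\end{subequations}
It is an \emph{energetic solution} of \eqref{system} if the following hold.

\smallskip\noindent(i) \emph{Momentum inclusion}: $u(t)\in V_K$ for all $t$, and
\begin{multline}\label{mom}
\varrho\int_\Omega\dot u(T){\cdot}(v{-}u)(T)\dd x-\varrho\int_Q\dot u{\cdot}(\dot v{-}\dot u)\dd x\dd t
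+\int_0^T\sfd(\dot u,v{-}u)+\sfc(u,v{-}u)\dd t\\
\ge\varrho\int_\Omega\dot u_0{\cdot}(v{-}u)(0)\dd x
+\int_0^T\big\langle L+\Lambda\big(\Theta(\w),z\alpha_0'(\J u)\big),v{-}u\big\rangle\dd t
\end{multline}
for all $v\in L^2(0,T;V)$ with values in $V_K$ which, if $\varrho>0$, also belong
to $W^{1,1}(0,T;L^2(\Omega;\R^3))$.

\smallskip\noindent(ii) \emph{Total energy balance}:
$\cE(T)=\cE_0+\int_0^T\langle L,\dot u\rangle\dd t+\int_\Sigma g\dd S\dd t$.

\smallskip\noindent(iii) \emph{Semistability}: $(u(t),z(t))$ is semistable for
a.a.\ $t\in(0,T)$.

\smallskip\noindent(iv) \emph{Enthalpy equation}: for all
$\varphi\in C([0,T];X^{r'})\cap W^{1,r'}(0,T;L^{r'}(\Omega))$,
\begin{multline}\label{heat}
\int_{\hO}\varphi(T)\,\w(T)(\mathrm dx)+\int_Q\cK(e(u),\w)\nabla\w{\cdot}\nabla\varphi-\w\dot\varphi\dd x\dd t
+\int_{\SC}\eta(x,\J u,z)\J{\Theta(\w)}\J\varphi\dd S\dd t\\
=\int_Q\big(\xi(\dot u)-\Theta(\w)\bbB{:}e(\dot u)\big)\varphi\dd x\dd t
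-\int_{\oSC}\{\varphi\}\,a_1(\J u)\,\dot z(\mathrm dS\,\mathrm dt)\\
+\int_\Sigma g\varphi\dd S\dd t+\int_\Omega\w_0\varphi(0)\dd x .
\end{multline}

\noindent(v) \emph{Initial conditions}: $u(0)=u_0$, $z(0)=z_0$ and $\w(0)=\w_0$.
\end{definition}

\begin{remark}
We have corrected two misprints in \cite{RR13}, in accordance with the classical
formulation given there. The factor $z$ is missing from the interface term of
the momentum inclusion, and $v-u$ stands for $\dot u$ in the energy balance. We
also regard $\w(t)$ as a measure on $\hO$, because $\varphi$ may jump across
$\GC$. Projecting it gives the measure on $\overline\Omega$ of \cite{RR13}.
\end{remark}

\section{Main result}\label{sec-main}

\noindent\textbf{Assumptions.}
With some constants $c_0,\mathsf k,C>0$, we require that
\begin{subequations}\label{ass}
\begin{align}
&c_{\rm v}\in C([0,\infty)),\qquad c_{\rm v}(\theta)\ge c_0(1+\theta)^{1/5},\label{ass-c}\\
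&\cK\text{ is bounded and continuous},\qquad\cK(e,\w)y{\cdot}y\ge\mathsf k|y|^2\ \text{ for }y\in\R^3,\\
&\eta(x,v,z)=\eta_1(x,v)z+\eta_0(x,v),\\
&\eta_0,\eta_1\ge0\text{ are Carath\'eodory functions, bounded on bounded subsets of }\GC\times\R^3,\\
&a_0\in C^1(\R^3),\qquad|a_0(v)|\le C(1+|v|),\qquad\alpha_0\text{ is convex},\\
&a_1\in C(\R^3),\qquad a_1\ge0 .
\end{align}
\end{subequations}
By \eqref{ass-c}, $h(\theta+s)-h(\theta)\ge c_0\max\{s,\frac56s^{6/5}\}$ for
$\theta,s\ge0$. So the nondecreasing function $\Theta$, which vanishes on
$(-\infty,0]$, is Lipschitz continuous and $\frac56$-H\"older continuous on $\R$.
In particular,
\begin{equation}\label{holder}
\|\Theta(\w)-\Theta(\tilde\w)\|_{6/5}\le C\|\w-\tilde\w\|_1^{5/6}.
\end{equation}
The function $\alpha_0$ is bounded below. Using
$\alpha_0'(v){\cdot}y\le\alpha_0(v+y)-\alpha_0(v)$ with $|y|=1+|v|$, we also get
\begin{equation}\label{growth}
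|\alpha_0'(v)|\le C(1+|v|).
\end{equation}

\begin{remark}[Comparison with the hypotheses of \cite{RR13}]
In \cite{RR13}, $c_{\rm v}$ is bounded below by $c_0(1+\theta)^{\omega-1}$ with
$\omega>\frac65$ and above by another power. Furthermore $\inf a_1>0$, and $f$
(as well as $F$, if $\varrho=0$) is of class $W^{1,1}$ in time. Our conditions
on these data, and on $\eta$, are weaker. Three points concern the reading of
\cite{RR13}.

(a) Boundedness is imposed there on $\bbK$, but only its consequence, the
boundedness of $\cK$, is used. We assume the latter. Indeed, as
$c_{\rm v}(\theta)\to\infty$, a bounded $\bbK$ would not allow $\cK$ to be
uniformly elliptic.

(b) The condition $h(\theta_0)\in L^1(\Omega)$ is needed for
Definition~\ref{def} to make sense. It amounts to the condition
$\theta_0\in L^\omega(\Omega)$ of \cite{RR13} when the two powers coincide.

(c) Symmetry of $\bbD$ and $\bbG$ means self-adjointness. This is its meaning
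for $\bbD$ in \cite[Sect.~2]{RR11}, and it is presupposed when the viscous
stresses are derived from a dissipation potential in \cite[Sect.~2]{RR13}. Our
proof uses it only if $\varrho=0$. For that case we make no claim about
non-self-adjoint viscosities.
\end{remark}

\begin{theorem}[Existence of energetic solutions]\label{thm}
Let \eqref{data} and \eqref{ass} hold, and suppose that either
\begin{itemize}
\item[(a)] $\varrho=0$, and both $\partial\Omega_+\cap\GD$ and
$\partial\Omega_-\cap\GD$ have positive surface measure, or
\item[(b)] $\varrho>0$, and $K(x)$ is a linear subspace for a.a.\ $x\in\GC$.
\end{itemize}
Then there is a triple $(u,z,\w)$ satisfying \eqref{reg} and (i), (iv), (v) of
Definition~\ref{def} such that, for every $t\in(0,T]$, the pair $(u(t),z(t))$ is
semistable and
\begin{equation}\label{balance}
\cE(t)+\Delta(u_0,z_0)=\cE_0+\int_0^t\Big(\langle L,\dot u\rangle+\int_{\partial\Omega}g\dd S\Big)\dd s .
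\end{equation}
In particular, if $(u_0,z_0)$ is semistable, then $(u,z,\w)$ is an energetic
solution.

Moreover $\w\ge0$, and $\operatorname{ess\,inf}_\Omega\theta_0>0$ implies
$\operatorname{ess\,inf}_Q\Theta(\w)>0$. In case (b),
\begin{equation}\label{acc}
\dot u\in C([0,T];L^2(\Omega;\R^3)),\qquad \varrho\ddot u-F\in L^2(0,T;V_K^*),
\end{equation}
so that $\dot u\in W^{1,2}(0,T;V_K^*)$ whenever $F\in L^2(0,T;V_K^*)$.
\end{theorem}

\begin{remark}[Sharpness]\label{rem-sharp}
Semistability of $(u_0,z_0)$ is not listed among the hypotheses in \cite{RR13},
but it is used in Step~4 of the proof there, at the first node of the partition.
It cannot be omitted. Take $\varrho=0$, $K(x)=\R^3$, $\bbA$ the identity,
$a_0=0$, $a_1=1$ and $z_0=1$. Let $\GD$ have positive distance from $\GC$, and
choose $u_0$ with $|\J{u_0}|=2$ on $\GC$. Suppose that an energetic solution
exists. As $\J u$ is continuous, $\gamma(\J u)>0$ on $\GC$ for small times, so
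(iii) and monotonicity force $z(t)=0$ for all $t>0$. Testing \eqref{mom} by
$v=u\pm\dot u$ and \eqref{heat} by $\varphi=1$, and adding, we get
\[
\cE(T)=\cE_0-|\GC|+\int_0^T\langle L,\dot u\rangle\dd t+\int_\Sigma g\dd S\dd t ,
\]
which contradicts (ii).

Likewise, in case (b), \eqref{mom} implies the second part of \eqref{acc} for
every energetic solution. Hence the regularity $\dot u\in W^{1,2}(0,T;V_K^*)$
stated in \cite{RR13} holds if and only if $F\in L^2(0,T;V_K^*)$. This does not
follow from $F\in L^1(0,T;L^2(\Omega;\R^3))$.
\end{remark}

From now on, the hypotheses of Theorem~\ref{thm} are in force, and $C$ denotes
constants that depend only on the data.

\section{Approximation by time delay}\label{sec-approx}

\noindent\textbf{Classical tools.}
Besides the embedding and trace theorems, we use Korn's inequalities. Since
$\nabla^2v$ is a linear function of $\nabla e(v)$, they give, in both cases (a)
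and (b),
\begin{equation}\label{korn}
\|v\|_V^2\le C\big(\sfd(v,v)+\varrho\|v\|_2^2\big)\qquad\text{for }v\in V.
\end{equation}
We also use the following four results.

\smallskip\noindent(T1) (Lions; \cite[Chap.~2]{Lio}, \cite[Sect.~III.4]{Sho}.)
Let $X\subset H\subset X^*$ be a Gelfand triple of separable Hilbert spaces. Let
$A(t):X\to X^*$ be measurable in $t$ and Lipschitz continuous uniformly in $t$,
with $A(t)0=0$ and
\[
\langle A(t)y-A(t)\tilde y,y-\tilde y\rangle\ge c\|y-\tilde y\|_X^2-c'\|y-\tilde y\|_H^2
\]
for some $c,c'>0$. For $p\in L^2(0,T;X^*)$ and $y_0\in H$, the problem
$\dot y+A(t)y=p$, $y(0)=y_0$, has a unique solution in
$L^2(0,T;X)\cap W^{1,2}(0,T;X^*)\subset C([0,T];H)$.

\smallskip\noindent(T2) (Brezis; \cite[Lemma~3.1, Theorem~3.6]{Bre}.)
Let $\phi$ be proper, convex and lower semicontinuous on a Hilbert space $H$, and
let $\phi(y_0)<\infty$. For $p\in L^2(0,T;H)$, the problem
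$\dot y+\partial\phi(y)\ni p$, $y(0)=y_0$, has a unique solution
$y\in W^{1,2}(0,T;H)$. The function $\phi(y)$ is absolutely continuous, with
$\|\dot y\|_H^2+\frac{\mathrm d}{\mathrm dt}\phi(y)=(p,\dot y)_H$. The map
$p\mapsto y$ is Lipschitz continuous from $L^1(0,T;H)$ to $C([0,T];H)$.

\smallskip\noindent(T3) (Aubin--Lions--Simon; \cite[Corollary~4]{Sim}.)
Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact. A
sequence that is bounded in $L^1(0,T;X)$, with time derivatives bounded in
$L^1(0,T;Y)$, is relatively compact in $L^1(0,T;B)$.

\smallskip\noindent(T4) (Helly's theorem, combined with a diagonal argument.)
Let $E$ be a separable Banach space and let $y_n:[0,T]\to E^*$ be uniformly
bounded. If the variations of $\langle y_n(\cdot),\varphi\rangle$ are bounded in
$n$ for each $\varphi$ in a dense subset of $E$, then a subsequence converges
weakly* at every $t\in[0,T]$.

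\head{The visco-elastic problem with a given load.}
Let $\cY_t:=L^2(0,t;V^*)$ if $\varrho=0$, and
$\cY_t:=L^2(0,t;V^*)+L^1(0,t;L^2(\Omega;\R^3))$, with the usual norm of a sum of
spaces, if $\varrho>0$. By \eqref{data} and \eqref{emb}, $L\in\cY_T$. We put
\begin{equation}\label{dual}
\tn u_t^2:=\int_0^t\|\dot u\|_V^2\dd s+\varrho\operatorname*{ess\,sup}_{s<t}\|\dot u(s)\|_2^2,
\qquad\text{so that}\quad
\int_0^t|\langle\ell,\dot u\rangle|\dd s\le C\|\ell\|_{\cY_t}\tn u_t .
\end{equation}

\begin{lemma}\label{lem-mech}
For each $\ell\in\cY_T$ there is a unique $u=:S\ell\in W^{1,2}(0,T;V)$ with values
in $V_K$ such that $u(0)=u_0$,
\begin{equation}\label{VI}
\langle\varrho\ddot u,v-u\rangle+\sfd(\dot u,v-u)+\sfc(u,v-u)\ge\langle\ell,v-u\rangle
\qquad\text{for all }v\in V_K\text{ and a.a.\ }t,
\end{equation}
and, if $\varrho>0$, $\dot u\in C([0,T];L^2(\Omega;\R^3))\cap W^{1,1}(0,T;V_K^*)$
and $\dot u(0)=\dot u_0$. The restriction of $u$ to $[0,t]$ depends only on that
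of $\ell$. For all $t\in[0,T]$,
\begin{gather}
\Tk(\dot u(t))+\tfrac12\sfc(u(t),u(t))+\int_0^t\sfd(\dot u,\dot u)\dd s
=E_0+\int_0^t\langle\ell,\dot u\rangle\dd s,\label{mech-id}\\
\tn u_t^2\le C\big(E_0+\|\ell\|_{\cY_t}^2\big),\label{mech-est}
\end{gather}
where $E_0:=\Tk(\dot u_0)+\frac12\sfc(u_0,u_0)$. The map
$S:\cY_T\to W^{1,2}(0,T;V)$ is continuous.
\end{lemma}

\begin{proof}
By \eqref{korn} and \eqref{dual}, the identity \eqref{mech-id} implies
$\tn u_t^2\le C(E_0+\|\ell\|_{\cY_t}\tn u_t)$, and hence \eqref{mech-est}. The
assertion on restrictions follows from uniqueness on $[0,t]$.

\emph{Case $\varrho=0$.} Apply (T2) in the space $V$ with the scalar product
$\sfd$, taking $\phi(v)=\frac12\sfc(v,v)+I_{V_K}(v)$. This gives existence,
uniqueness and \eqref{mech-id}. If $\ell_k\to\ell$ in $\cY_T$, then
$u_k:=S\ell_k\to u$ in $C([0,T];V)$, and $\dot u_k\rightharpoonup\dot u$ in
$L^2(0,T;V)$ by \eqref{mech-est}. Now \eqref{mech-id} shows that
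$\int_0^T\sfd(\dot u_k,\dot u_k)\dd t\to\int_0^T\sfd(\dot u,\dot u)\dd t$, so the
convergence is strong.

\emph{Case $\varrho>0$.} Here $V_K$ is a closed subspace of $V$, dense in
$L^2(\Omega;\R^3)$, and \eqref{VI} is a linear equation in $V_K^*$. For
$\ell\in L^2(0,T;V^*)$, apply (T1) to $y=(u,\dot u)$ with $X=V_K\times V_K$ and
$H=V_K\times L^2(\Omega;\R^3)$, the second factor carrying the weight $\varrho$,
and with
\[
\langle A(u,v),(\tilde u,\tilde v)\rangle=-(v,\tilde u)_V+\sfd(v,\tilde v)+\sfc(u,\tilde v).
\]
The required inequality follows from \eqref{korn}. Testing by $\dot u$ gives
\eqref{mech-id}. By linearity, \eqref{mech-est} with $E_0=0$ gives
$\tn{S\ell-S\tilde\ell}_T\le C\|\ell-\tilde\ell\|_{\cY_T}$. As $L^2(0,T;V^*)$ is
dense in $\cY_T$, the map $S$ extends continuously to $\cY_T$, and \eqref{VI} and
\eqref{mech-id} persist. The difference of two solutions has zero data and falls
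under (T1), so it vanishes.
\end{proof}

\head{The delayed problem.}
Fix a level $M\ge1$, to be chosen at the end of the proof. For $n\in\mathbb N$
let $\tau=T/n$. For a function $y$ of time, put $y^\tau(t):=y(t-\tau)$ if
$t>\tau$, and $y^\tau(t):=0$ otherwise.

\begin{problem}\label{prob}
Find $u_n$, $z_n$ and $\w_n\in L^2(0,T;X^2)\cap W^{1,2}(0,T;(X^2)^*)$, with
$\w_n(0)=\min\{\w_0,n\}$, such that
\begin{subequations}\label{scheme}
\begin{gather}
u_n=S\ell_n,\qquad
\ell_n:=L+\Lambda\big(\chi_n\Theta(\w_n^\tau),\,z_n^\tau\alpha_0'(\J{u_n^\tau})\big),\label{sch-u}\\
z_n(t,x)=z_0(x)\exp\Big(-n\int_0^t\gamma\big(\J{u_n}(s,x)\big)\dd s\Big),\label{sch-z}
\end{gather}
and, for all $\varphi\in X^2$ and a.a.\ $t$,
\begin{multline}\label{sch-w}
\langle\dot\w_n,\varphi\rangle+\int_\Omega\cK_n\nabla\w_n{\cdot}\nabla\varphi\dd x
+\int_{\GC}\eta_{(n)}\J{\Theta(\w_n)}\J\varphi\dd S\\
=\int_\Omega q_n\varphi\dd x+\int_{\GC}a_1(\J{u_n})|\dot z_n|\{\varphi\}\dd S
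+\int_{\partial\Omega}g_n\varphi\dd S .
\end{multline}
\end{subequations}
Here $\cK_n:=\cK(e(u_n),\w_n^\tau)$, $\eta_{(n)}:=\eta(x,\J{u_n},z_n)$,
$g_n:=\min\{g,n\}$, and
\[
\chi_n(t):=\frac{M}{\max\{M,\|\Theta(\w_n^\tau(t))\|_{6/5}\}},\qquad
q_n:=\mathbf 1_{\{\xi(\dot u_n)\le n\}}\big(\xi(\dot u_n)-\chi_n\Theta(\w_n)\bbB{:}e(\dot u_n)\big).
\]
\end{problem}

The same factor $\chi_n$ multiplies the thermal stress and the adiabatic heat, so
that these two terms will cancel in the energy balance of the limit. From
\eqref{sch-z} we have $0\le z_n\le1$ and
\begin{equation}\label{zn}
\dot z_n=-n\gamma(\J{u_n})z_n\le0,\qquad \int_0^T|\dot z_n(t,x)|\dd t\le1,\qquad
(\alpha_0-a_1)(\J{u_n})\,\dot z_n=\gamma(\J{u_n})\,\dot z_n .
\end{equation}

\begin{lemma}[Existence and positivity]\label{lem-ex}
Problem~\ref{prob} has a solution. There is $\kappa>0$, independent of $n$ and
$M$, such that
\begin{equation}\label{pos}
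\w_n(t)\ge m(t):=\frac{m_0}{1+\kappa m_0t}\ge0,\qquad
\text{where }m_0:=\min\{1,\operatorname{ess\,inf}\w_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the solution is known on $[0,k\tau]$, where $0\le k<n$. Then all
delayed quantities are known on $[0,(k+1)\tau]$. On this interval
Lemma~\ref{lem-mech} gives $u_n$, and then \eqref{sch-z} gives $z_n$. Since
$\J{u_n}$ is continuous on $\oSC$, the functions $\eta_{(n)}$ and
$a_1(\J{u_n})\dot z_n$ are bounded. So are $\xi(\dot u_n)$ and $e(\dot u_n)$ on
the set $\{\xi(\dot u_n)\le n\}$. As $\Theta$ is Lipschitz continuous and
\[
\|\varphi^\pm\|_{L^2(\GC)}^2\le\delta\|\nabla\varphi\|_2^2+C_\delta\|\varphi\|_2^2
\qquad\text{for every }\delta>0,
\]
equation \eqref{sch-w} falls under (T1) with $X=X^2$ and $H=L^2(\Omega)$. By
uniqueness, the new triple extends the old one. After $n$ steps we reach $T$.

Next, $\xi(v)\ge|e(v)|^2/C$ and $0\le\Theta(\w)\le(\w)_+/c_0$, so Young's
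inequality gives $q_n\ge-\kappa(\w_n)_+^2$ for a suitable $\kappa$. Hence
$q_n\ge-\kappa m^2=\dot m$ wherever $\w_n<m$. Test \eqref{sch-w} by
$\varphi=\min\{\w_n-m,0\}$. The two integrals on the left are nonnegative; for
the second one, note that $\Theta(\w_n)$ and $\varphi$ are both nondecreasing
functions of $\w_n$. The two surface integrals on the right are nonpositive.
Therefore
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\varphi\|_2^2\le\int_\Omega(q_n-\dot m)\varphi\dd x\le0 .
\]
Since $\varphi(0)=0$, we get $\varphi=0$.
\end{proof}

\begin{lemma}[A priori estimates]\label{lem-est}
With $C$ independent of $n$ and $M$,
\begin{equation}\label{est-u}
\tn{u_n}_T\le CM .
\end{equation}
For fixed $M$ and $1<r<\frac54$, the sequence $(\w_n)$ is bounded in
$L^\infty(0,T;L^1(\Omega))\cap L^r(0,T;X^r)$, and $(\dot\w_n)$ is bounded in
$L^1(0,T;(X^{r'})^*)$.
\end{lemma}

\begin{proof}
\emph{Displacement.} By \eqref{Lambda}, \eqref{growth} and the definition of
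$\chi_n$,
\[
\|\ell_n(s)-L(s)\|_{V^*}\le C\big(M+\|u_n^\tau(s)\|_V\big)\le C\big(M+\tn{u_n}_s\big).
\]
Thus \eqref{mech-est} gives
$\tn{u_n}_t^2\le C\big(M^2+\int_0^t\tn{u_n}_s^2\dd s\big)$, and Gronwall's lemma
yields \eqref{est-u}. In particular $\J{u_n}$ is bounded in $C(\oSC;\R^3)$. Hence
$\eta_{(n)}$ is bounded in $L^\infty(\SC)$ and, by \eqref{zn},
$a_1(\J{u_n})\dot z_n$ is bounded in $L^1(\SC)$.

\emph{Thermal energy.} The test function $\varphi=1$ in \eqref{sch-w} gives
\begin{equation}\label{mass}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\w_n\dd x=\int_\Omega q_n\dd x
+\int_{\GC}a_1(\J{u_n})|\dot z_n|\dd S+\int_{\partial\Omega}g_n\dd S .
\end{equation}
By \eqref{emb} and \eqref{holder},
$\|q_n\|_1\le C\|\dot u_n\|_V^2+C(1+\|\w_n\|_1)\|\dot u_n\|_V$. As $\w_n\ge0$,
Gronwall's lemma bounds $\w_n$ in $L^\infty(0,T;L^1(\Omega))$. It follows that
$q_n$ is bounded in $L^1(Q)$.

\emph{Gradient.} Let $0<\eps<1$ and test \eqref{sch-w} by
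$\varphi=1-(1+\w_n)^{-\eps}\in[0,1]$. The interface term on the left is again
nonnegative, and the primitive of $\w\mapsto1-(1+\w)^{-\eps}$ that vanishes at
$0$ lies between $0$ and $\w$. Hence
\begin{equation}\label{BG}
\eps\mathsf k\int_Q\frac{|\nabla\w_n|^2}{(1+\w_n)^{1+\eps}}\dd x\dd t
\le\|\w_0\|_1+\|q_n\|_{L^1(Q)}+\|a_1(\J{u_n})\dot z_n\|_{L^1(\SC)}+\|g\|_{L^1(\Sigma)},
\end{equation}
and the right-hand side is bounded. So $y_n:=(1+\w_n)^{(1-\eps)/2}$ is bounded in
$L^2(0,T;X^2)\subset L^2(0,T;L^6(\Omega))$. By H\"older's inequality,
\[
\int_Q(1+\w_n)^{5/3-\eps}\dd x\dd t\le\int_0^T\|1+\w_n\|_1^{2/3}\|y_n\|_6^2\dd t ,
\]
which is bounded too. Young's inequality gives
\[
|\nabla\w_n|^r\le\frac{|\nabla\w_n|^2}{(1+\w_n)^{1+\eps}}+(1+\w_n)^{(1+\eps)r/(2-r)} .
\]
Since $r<\frac54$, we can choose $\eps$ with
$(1+\eps)\frac r{2-r}\le\frac53-\eps$. This bounds $\w_n$ in $L^r(0,T;X^r)$.

\emph{Time derivative.} The traces $\w_n^\pm$, and hence $\J{\Theta(\w_n)}$, are
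now bounded in $L^1(\SC)$. Since $X^{r'}\subset C(\hO)$, the bound on $\dot\w_n$
is read off from \eqref{sch-w}.
\end{proof}

The following elementary fact is all that we need in order to pass to the limit
in the flow rule.

\begin{lemma}\label{lem-1d}
Let the continuous functions $y_n\ge0$ converge uniformly on $[0,T]$ to $y$, and
let $\zeta_n(t):=\exp(-n\int_0^ty_n\dd s)$. Then, for every $t\in(0,T]$:
\begin{itemize}
\item[(a)] $\zeta_n(t)\to0$, unless $y$ vanishes identically on $[0,t]$;
\item[(b)] $\int_0^ty_n|\dot\zeta_n|\dd s\to y(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\int_0^ty_n\dd s\to\int_0^ty\dd s>0$. In (b) we may
replace $y_n$ by $y$, since $\int_0^t|\dot\zeta_n|\dd s\le1$. Given $\delta>0$,
let $t_*\in(0,t]$ be the largest time such that $|y-y(0)|\le\delta$ on
$[0,t_*]$. The integral over $[0,t_*]$ differs from $y(0)(1-\zeta_n(t_*))$ by at
most $\delta$, and $y(0)\zeta_n(t_*)\to0$ by (a). If $t_*<t$, then
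$|y(t_*)-y(0)|=\delta$, so $y$ does not vanish identically on $[0,t_*]$. By (a),
the integral over $[t_*,t]$, which is at most $\zeta_n(t_*)\max y$, then tends
to $0$. As $\delta$ is arbitrary, (b) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

We let $n\to\infty$ with $M$ fixed. Steps 0--4 produce a solution of the system
in which $\bbB$ is multiplied by a factor $\chi(t)$. Step 5 shows that $\chi=1$
if $M$ is large.

\head{Step 0: choice of a subsequence.}
By \eqref{est-u}, \eqref{emb} and the Arzel\`a--Ascoli theorem, along a
subsequence
\begin{equation}\label{cv-u}
u_n\rightharpoonup u\ \text{ in }W^{1,2}(0,T;V),\qquad\J{u_n}\to\J u\ \text{ uniformly on }\oSC .
\end{equation}
By \eqref{zn} and (T4) with $E=L^1(\GC)$, we may assume that
\begin{equation}\label{cv-z}
z_n(t)\weaksto z(t)\ \text{ in }L^\infty(\GC)\qquad\text{for all }t\in[0,T].
\end{equation}
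Then $z(0)=z_0$ and $0\le z(t)\le z(s)\le1$ a.e.\ for $s\le t$. In particular,
$z:[0,T]\to L^1(\GC)$ has bounded variation and at most countably many
discontinuities. Let $J\subset[0,T]$ be a countable dense set containing these
and $0$. The representative $\inf\{z(s,x):s\in J,\ s\le t\}$ of $z(t)$ is jointly
measurable and nonincreasing in $t$, so \eqref{regz} holds. Dominated
convergence, together with \eqref{zdot} and the bound in \eqref{zn}, gives
\begin{equation}\label{cv-zdot}
z_n\weaksto z\ \text{ in }L^\infty(\SC),\qquad\dot z_n\weaksto\dot z\ \text{ in }C(\oSC)^* .
\end{equation}

By Lemma~\ref{lem-est}, (T3), and (T4) with $E=C(\hO)$, we may also assume that,
for all $1<r<\frac54$,
\begin{equation}\label{cv-w}
\w_n\to\w\ \text{ in }L^1(Q),\qquad\w_n\rightharpoonup\w\ \text{ in }L^r(0,T;X^r),\qquad
\w_n(t)\weaksto\w(t)\ \text{ in }\cM\ \text{ for all }t.
\end{equation}
The first and the last limit agree for a.a.\ $t$, because a further subsequence
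converges in $L^1(\Omega)$ for a.a.\ $t$. Lower semicontinuity of norms and
variations gives \eqref{regw}; the case $r=1$ follows from the others. As a
pointwise weak* limit of uniformly bounded continuous maps, $\w$ satisfies
\eqref{regM}. The initial conditions (v) hold. By \eqref{pos}, $\w\ge m(T)$ a.e.\
in $Q$, which proves the assertions of the theorem on positivity.

The trace operator $X^r\to L^1(\GC)$ is compact for $r>1$. Hence
$\|\varphi^\pm\|_{L^1(\GC)}\le\delta\|\varphi\|_{X^r}+C_\delta\|\varphi\|_1$ for
every $\delta>0$, and \eqref{cv-w} implies
\begin{equation}\label{cv-tr}
\J{\Theta(\w_n)}\to\J{\Theta(\w)}\ \text{ in }L^1(\SC).
\end{equation}
Translations are continuous in $L^1(Q)$, so also $\w_n^\tau\to\w$ in $L^1(Q)$.
Both $\w_n$ and $\w_n^\tau$ are bounded in $L^\infty(0,T;L^1(\Omega))$. By
\eqref{holder}, both $\Theta(\w_n)$ and $\Theta(\w_n^\tau)$ therefore converge to
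$\Theta(\w)$ in $L^2(0,T;L^{6/5}(\Omega))$. It follows that $\chi_n$ converges in
measure to $\chi:=M/\max\{M,\|\Theta(\w)\|_{6/5}\}$, and that
\begin{equation}\label{cv-th}
\chi_n\Theta(\w_n)\to\chi\Theta(\w)\quad\text{and}\quad
\chi_n\Theta(\w_n^\tau)\to\chi\Theta(\w)\qquad\text{in }L^2(0,T;L^{6/5}(\Omega)).
\end{equation}

\head{Step 1: the momentum inclusion.}
We claim that $\ell_n-\ell\to0$ strongly in $L^2(0,T;V^*)$, where
\[
\ell:=L+\Lambda\big(\chi\Theta(\w),z\alpha_0'(\J u)\big).
\]
The thermal part converges by \eqref{Lambda} and \eqref{cv-th}. The interface
traction is split as
\begin{multline*}
z_n^\tau\alpha_0'(\J{u_n^\tau})-z\alpha_0'(\J u)
=z_n^\tau\big(\alpha_0'(\J{u_n^\tau})-\alpha_0'(\J u)\big)\\
+(z_n^\tau-z_n)\alpha_0'(\J u)+(z_n-z)\alpha_0'(\J u).
\end{multline*}
All three terms are uniformly bounded. The first tends to $0$ pointwise for
$t>0$, by \eqref{cv-u}. The second tends to $0$ in $L^1(\SC)$, because
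monotonicity gives $\int_0^T|z_n^\tau-z_n|\dd t\le2\tau$. So both tend to $0$ in
$L^2(0,T;L^1(\GC))$, and \eqref{Lambda} applies. The third term tends to $0$
weakly* in $L^\infty(\GC)$ for each $t$, by \eqref{cv-z}. Since $v\mapsto\J v$ is
compact from $V$ to $L^1(\GC;\R^3)$, its contribution to the load tends to $0$ in
$V^*$ for each $t$. Dominated convergence proves the claim.

By the continuity of $S$,
\begin{equation}\label{strong}
u=S\ell\qquad\text{and}\qquad u_n\to u\ \text{ strongly in }W^{1,2}(0,T;V).
\end{equation}
If $\varrho=0$, integrating \eqref{VI} in time gives \eqref{mom} with
$\chi\Theta(\w)$ in place of $\Theta(\w)$. If $\varrho>0$, then \eqref{VI} is an
equation in $V_K^*$, and it yields \eqref{acc}. We then obtain the same version
of \eqref{mom} after integrating $\langle\varrho\ddot u,v-u\rangle$ by parts in
time. This is justified by mollifying $v-u$ in time, since
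$\ddot u\in L^2(0,T;V_K^*)+L^1(0,T;L^2(\Omega;\R^3))$ and
$v-u\in L^2(0,T;V_K)\cap W^{1,1}(0,T;L^2(\Omega;\R^3))$.

\head{Step 2: semistability.}
For each $x\in\GC$, apply Lemma~\ref{lem-1d} to $y_n=\gamma(\J{u_n}(\cdot,x))$,
so that $z_n(\cdot,x)=z_0(x)\zeta_n$. Fix $t\in(0,T]$. By part (a),
$z_n(t)\gamma(\J{u(t)})\to0$ pointwise on $\GC$. Dominated convergence and
\eqref{cv-z} give $\Delta(u(t),z(t))=0$, so $(u(t),z(t))$ is semistable by
\eqref{Delta}. In the same way, part (b) gives
\begin{equation}\label{defect}
\int_0^t\!\int_{\GC}\gamma(\J{u_n})|\dot z_n|\dd S\dd s\to\Delta(u_0,z_0).
\end{equation}

\head{Step 3: the enthalpy equation.}
By \eqref{strong}, $\xi(\dot u_n)\to\xi(\dot u)$ in $L^1(Q)$ and
$e(\dot u_n)\to e(\dot u)$ in $L^2(0,T;L^6(\Omega))$. In particular, the measure
of the set $\{\xi(\dot u_n)>n\}$ tends to $0$. With \eqref{cv-th} we obtain
\begin{equation}\label{cv-q}
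q_n\to\xi(\dot u)-\chi\Theta(\w)\bbB{:}e(\dot u)\qquad\text{in }L^1(Q).
\end{equation}
Let $\varphi$ be as in (iv). We may suppose that $r>1$, since this enlarges the
class of test functions. Note that $\varphi$ is continuous on $[0,T]\times\hO$.
Insert $\varphi$ into \eqref{sch-w}, integrate over $(0,T)$, and integrate the
first term by parts. The terms converge as follows.
\begin{itemize}
\item Those coming from $\dot\w_n$ converge by \eqref{cv-w} and because
$\w_n(0)\to\w_0$ in $L^1(\Omega)$.
\item The matrices $\cK_n$ are bounded and converge in measure to $\cK(e(u),\w)$.
So $\cK_n^\top\nabla\varphi$ converges strongly in $L^{r'}(Q)$, while
$\nabla\w_n$ converges weakly in $L^r(Q)$.
\item The functions $\eta_i(x,\J{u_n})$, $i=0,1$, converge boundedly a.e. By
\eqref{cv-zdot}, $\eta_{(n)}\weaksto\eta(x,\J u,z)$ in $L^\infty(\SC)$, and this
is paired with \eqref{cv-tr}.
\item On the right-hand side we use \eqref{cv-q}, the uniform convergence of
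$a_1(\J{u_n})\{\varphi\}$ together with $|\dot z_n|\weaksto-\dot z$, and
$g_n\to g$ in $L^1(\Sigma)$.
\end{itemize}
This proves \eqref{heat} with $\chi\bbB$ in place of $\bbB$.

\head{Step 4: the total energy balance.}
Add the product rule for
$\frac{\mathrm d}{\mathrm dt}\int_{\GC}z_n\alpha_0(\J{u_n})\dd S$ to \eqref{mass},
and use the last identity in \eqref{zn}. For $t\in(0,T]$ this gives
\begin{multline*}
\Big[\int_{\GC}z_n\alpha_0(\J{u_n})\dd S+\int_\Omega\w_n\dd x\Big]_0^t
+\int_0^t\!\int_{\GC}\gamma(\J{u_n})|\dot z_n|\dd S\dd s\\
=\int_0^t\Big(\int_\Omega q_n\dd x+\int_{\GC}z_n\alpha_0'(\J{u_n}){\cdot}\J{\dot u_n}\dd S
+\int_{\partial\Omega}g_n\dd S\Big)\dd s .
\end{multline*}
We pass to the limit by \eqref{cv-u}--\eqref{cv-w} and
\eqref{strong}--\eqref{cv-q}. Recalling the definition of $\ell$, we get
\begin{multline*}
\Big[\int_{\GC}z\alpha_0(\J u)\dd S+\int_{\hO}\w(\mathrm dx)\Big]_0^t+\Delta(u_0,z_0)\\
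=\int_0^t\Big(\sfd(\dot u,\dot u)-\langle\ell-L,\dot u\rangle+\int_{\partial\Omega}g\dd S\Big)\dd s .
\end{multline*}
Adding the identity \eqref{mech-id} for $u=S\ell$ yields \eqref{balance}.

\head{Step 5: removal of the cut-off.}
The estimate \eqref{est-u} passes to the limit, so $\tn u_T\le CM$. The functional
$\Phi$ is bounded below, and $\Tk$ and $\Delta$ are nonnegative. Hence
\eqref{balance} and \eqref{dual} give, for a.a.\ $t$,
\[
\|\w(t)\|_1\le C+C\|L\|_{\cY_T}\tn u_T\le CM .
\]
By \eqref{holder},
\[
\|\Theta(\w(t))\|_{6/5}\le C_*M^{5/6},
\]
where $C_*$ depends only on the data and not on $M$. Choose
$M:=\max\{1,C_*^6\}$. Then $\|\Theta(\w(t))\|_{6/5}\le M$, that is, $\chi=1$ a.e.\
in $(0,T)$. Steps 1 and 3 therefore give \eqref{mom} and \eqref{heat}, and the
proof is complete. \hfill$\Box$

\end{document}
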